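\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scoto-Seesaw Mechanism with a Calculable Mass Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the scoto-seesaw mechanism the atmospheric neutrino mass scale is a tree-level effect and the solar one comes from a dark matter loop, but their ratio is arbitrary. We construct a version in which Yukawa couplings and vacuum expectation values cancel from this ratio, and the seesaw scale enters only logarithmically. It has two singlet fermions and two new TeV-scale doublets, related by an exchange symmetry. Summing the leading logarithms gives $m_2/m_3=\tanh\xi$, where $\xi$ is the integral of one running quartic coupling. We bound $\xi$ from both sides in closed form. Vacuum stability and perturbative unitarity then imply $m_2/m_3<1/2$, and hence normal ordering. In a one-coupling benchmark, varying that coupling by a factor of eight and the seesaw scale by four decades keeps $m_2/m_3$ between $0.07$ and $0.27$. The measured value is $0.17$.
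\end{abstract}

\maketitle

\section{Introduction}

Both neutrino mass splittings are now known to about one percent. For normal ordering, the JUNO results~\cite{JUNO} give
\begin{equation}
\label{eq:data}
\frac{\Delta m^2_{\rm SOL}}{\Delta m^2_{\rm ATM}}=0.0294\pm0.0004 ,
\end{equation}
that is, $m_2/m_3=0.172$ if the lightest neutrino is massless.

Rojas, Srivastava and Valle~\cite{RSV} proposed that this hierarchy reflects two different origins. A singlet fermion $N$ gives the atmospheric scale through the seesaw~\cite{SV}. A dark singlet $f$ and a dark doublet $\eta$ give the solar scale through the scotogenic loop~\cite{Ma06}, and also supply dark matter. Their estimate is
\begin{equation}
\label{eq:RSV}
\frac{m_2}{m_3}\sim\frac{\lambda_5}{32\pi^2}\,\frac{M_NM_f}{M_f^2-m_\eta^2}\,\frac{Y_f^2}{Y_N^2}.
\end{equation}
The loop factor is multiplied by unrelated masses and Yukawa couplings. Any rank-two mass matrix can therefore be fitted, including an inverted one. The ratio is also fitted in later developments of the scheme~\cite{later}, reviewed in~\cite{review}.

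Three works come closest to removing this freedom. Bonilla, Herms, Medina and Peinado~\cite{BHMP} placed the visible and dark messengers in common $A_4$ multiplets, so that they share masses and Yukawa couplings. They fit Eq.~(\ref{eq:data}) in a numerical scan of a four-doublet model, and find solutions only for normal ordering. The recent $D_4$ model of Peinado, P\'erez-Lorenzana and Toledo~\cite{PPT} has three doublets. It needs a third singlet, has rank two already at tree level, and allows both orderings. In a two-doublet model without dark matter, Ibarra and Simonetto~\cite{IS}, following Grimus and Neufeld~\cite{GN}, showed that a large logarithm can raise a loop-induced $m_2/m_3$ to about $0.2$. This assumes $\lambda_5\sim1$ and two independent Yukawa vectors of similar size.

In this letter we combine the shared couplings of Ref.~\cite{BHMP} and the logarithm of Ref.~\cite{IS} with Ma's idea of doublets that carry lepton number~\cite{Ma01}. With only two singlets, $m_2/m_3$ is then set by a single running coupling. Running limits the effect of that coupling, so the ratio has a ceiling within a factor of three of the data. When the coupling is large, the ratio depends on it only logarithmically. To our knowledge, no such bounds have been obtained before in a scoto-seesaw model.

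\section{The symmetric scotogenic seesaw}
\subsection{The Yukawa Sector}

We keep the fields $N$, $f$ and $\eta$ of Ref.~\cite{RSV} and add one doublet $\phi$. The charges are given in Table~\ref{tab:fields}, where $\mathbb Z_2$ is the exact dark parity. We also impose the exchange symmetry
\begin{equation}
\mathcal E:\quad (L_3,\phi,N)\ \leftrightarrow\ (L_2,\eta,f).
\end{equation}

\begin{table}[h]
\setlength\tabcolsep{0.2cm}
\begin{tabular}{|c|ccc|ccc|cc|}
\hline
 & $L_1$ & $L_2$ & $L_3$ & $H$ & $\phi$ & $\eta$ & $N$ & $f$\\
\hline
$\mathrm{SU(2)_L}$ & 2&2&2&2&2&2&1&1\\
$\mathrm{U(1)_Y}$ & $-1/2$&$-1/2$&$-1/2$&$1/2$&$1/2$&$1/2$&0&0\\
Lepton number & 1&1&1&0&$-1$&$-1$&0&0\\
$\mathbb Z_2$ & $+$&$+$&$+$&$+$&$+$&$-$&$+$&$-$\\
$\mathbb Z_2'$ & $+$&$-$&$+$&$+$&$+$&$+$&$+$&$-$\\
\hline
\end{tabular}
\caption{\label{tab:fields}Charge assignments. Quarks and right-handed charged leptons have their usual lepton number and are invariant under the discrete symmetries.}
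\end{table}

Lepton number forbids couplings of the singlets to $H$. Dark parity pairs $N$ with $\phi$ and $f$ with $\eta$. Then $\mathbb Z_2'$ lets $f$ couple only to $L_2$, and $\mathcal E$ fixes the rest:
\begin{equation}
\label{eq:yuk}
-\mathcal L_\nu=y\left(\overline L_3\tilde\phi\,N+\overline L_2\tilde\eta\,f\right)+\frac M2\left(\overline{N^c}N+\overline{f^c}f\right)+h.c.,
\end{equation}
where $\tilde\phi=i\sigma_2\phi^*$, and $y$ and $M$ can be taken positive.

Charged fermions couple only to $H$. We allow a general charged lepton Yukawa matrix $Y_e$, which supplies the lepton mixing matrix and can fit all its angles and phases. It is a small explicit breaking of $\mathcal E$ and $\mathbb Z_2'$.\footnote{This breaking can be made soft. Add heavy doublets $H_{2j},H_{3j}$, $j=1,2,3$, with the discrete charges of $L_2,L_3$ and symmetric couplings $(\overline L_2H_{2j}+\overline L_3H_{3j})e_{Rj}$. Their mass mixing with $H$ gives arbitrary second and third rows of $Y_e$.} Its effect on the neutrino sector is of relative order $y_\tau^2\ln(M/{\rm TeV})/16\pi^2\sim10^{-5}$, and we neglect it.

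\subsection{The Scalar Sector}

Only mass terms are allowed to break $\mathcal E$ and lepton number in the potential. Its most general form is
\begin{eqnarray}
V&=&-m_H^2H^\dagger H+m_\phi^2\,\phi^\dagger\phi+m_\eta^2\,\eta^\dagger\eta-\mu_0^2\,(H^\dagger\phi+h.c.)+\tfrac12\lambda_H(H^\dagger H)^2\nonumber\\
&&+\,a\,H^\dagger H\,(\phi^\dagger\phi+\eta^\dagger\eta)+b\left(|H^\dagger\phi|^2+|H^\dagger\eta|^2\right)+V_4,\\
V_4&=&\tfrac12\lambda\left[(\phi^\dagger\phi)^2+(\eta^\dagger\eta)^2\right]+\lambda_3\,\phi^\dagger\phi\;\eta^\dagger\eta+\lambda_4|\phi^\dagger\eta|^2+\tfrac12\lambda_5\left[(\phi^\dagger\eta)^2+h.c.\right].
\end{eqnarray}
The exchange symmetry makes $\lambda_5$ real, and rephasing $\eta$ and $L_2$ makes it positive. We take $m_\phi$ and $m_\eta$ to be of a common order $m\ll M$, with $m=1$~TeV in numerical statements.

We write $\langle H^0\rangle=v/\sqrt2$, $\langle\phi^0\rangle=u/\sqrt2$ and $\langle\eta\rangle=0$. For small $\mu_0$ one has $u\simeq\mu_0^2v/m_\phi^2$~\cite{Ma01}. The dark scalar masses are
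\begin{equation}
\label{eq:eta}
m^2_{\eta^+}=m_\eta^2+\tfrac12(av^2+\lambda_3u^2),\qquad
m^2_{R,I}=m^2_{\eta^+}+\tfrac12\left[bv^2+(\lambda_4\pm\lambda_5)u^2\right].
\end{equation}
Lepton number forbids the quartic $(H^\dagger\eta)^2$. For this reason the splitting $m_R^2-m_I^2=\lambda_5u^2$ involves the same vacuum expectation value as the seesaw.

We will use the combinations
\begin{equation}
x_0=\tfrac12(\lambda+\lambda_3),\qquad x_{1,2}=\tfrac12(\lambda+\lambda_3+\lambda_4\pm\lambda_5),\qquad x_3=\lambda .
\end{equation}
Along the directions $\eta=\phi$, $\eta=i\phi$ and $\eta=0$ one has $V_4=\frac12x_i(\phi^\dagger\phi+\eta^\dagger\eta)^2$ with $i=1,2,3$ respectively. Orthogonal doublets of equal length give $i=0$. The standard necessary and sufficient conditions for $V_4$ to be bounded from below~\cite{DM} are
\begin{equation}
\label{eq:stab}
x_0,\ x_1,\ x_2,\ x_3\ \ge\ 0 .
\end{equation}
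Since $\lambda_5=x_1-x_2$, they imply $\lambda_5\le x_1$.

\section{Neutrino Masses}
\subsection{Tree Level Structure}

Integrating out $N$ and $f$ gives the operator $\frac12\kappa_\phi^{ij}(\overline L_i\tilde\phi)(\tilde\phi^TL_j^c)$ and its analogue with $\eta$, where
\begin{equation}
\label{eq:match}
\kappa_\phi(M)=\frac{y^2}{M}\,{\rm diag}(0,0,1),\qquad \kappa_\eta(M)=\frac{y^2}{M}\,{\rm diag}(0,1,0).
\end{equation}
The neutrino mass matrix is $-u^2\kappa_\phi/2$. At tree level its only non-zero eigenvalue is the atmospheric mass $m_3=y^2u^2/2M$.

\subsection{Radiative Contributions}

The dark loop~\cite{Ma06,RSV} gives a mass to the orthogonal state,
\begin{equation}
m_2=\frac{y^2M}{32\pi^2}\left[\frac{m_R^2\ln(M^2/m_R^2)}{M^2-m_R^2}-\frac{m_I^2\ln(M^2/m_I^2)}{M^2-m_I^2}\right].
\end{equation}
For $\lambda_5u^2\ll m_\eta^2\ll M^2$, Eq.~(\ref{eq:eta}) then yields
\begin{equation}
\label{eq:oneloop}
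\frac{m_2}{m_3}\simeq\frac{\lambda_5}{16\pi^2}\left(\ln\frac{M^2}{m_\eta^2}-1\right).
\end{equation}
The free factors of Eq.~(\ref{eq:RSV}) have cancelled. However, the logarithm is large and must be resummed.

We work to leading logarithmic accuracy, using the one-loop renormalization group equations for several doublets of Grimus and Lavoura~\cite{GL}. Let $\tau=\ln(M/\mu)/16\pi^2$, and let $T$ be its value at $\mu=m$. Mass terms do not enter these equations, so lepton number and dark parity exclude all other operators with two lepton and two scalar doublets. In our normalization, Eq.~(7) of Ref.~\cite{GL} reads
\begin{equation}
\frac{d\kappa_\phi}{d\tau}=(3g^2-2\lambda)\kappa_\phi-2\lambda_5\kappa_\eta,\qquad
\frac{d\kappa_\eta}{d\tau}=(3g^2-2\lambda)\kappa_\eta-2\lambda_5\kappa_\phi .
\end{equation}
The combinations $\kappa_\phi\pm\kappa_\eta$ run separately, as in the QCD corrections to non-leptonic weak decays~\cite{QCD}. They are multiplied by $Ze^{\mp\xi}$, where
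\begin{equation}
\xi=2\int_0^\tau\lambda_5\,d\tau',\qquad Z=\exp\int_0^\tau(3g^2-2\lambda)\,d\tau' .
\end{equation}
With Eq.~(\ref{eq:match}) this gives $\kappa_\phi=Z(y^2/M)\,{\rm diag}(0,-\sinh\xi,\cosh\xi)$. The running below $m$ is flavour universal, and we leave its overall factor implicit. Evaluating $\xi$ and $Z$ at $\tau=T$, we find
\begin{equation}
\label{eq:tanh}
m_1=0,\qquad m_3=Z\cosh\xi\;\frac{y^2u^2}{2M},\qquad \frac{m_2}{m_3}=\tanh\xi .
\end{equation}
A convenient observable is
\begin{equation}
R\equiv\frac{m_3+m_2}{m_3-m_2}=e^{2\xi},
\end{equation}
for which Eq.~(\ref{eq:data}) gives $R=1.414\pm0.004$.\footnote{Alikhanov~\cite{Ali} singled out this combination on empirical grounds and conjectured that it equals $\sqrt2$. We do not derive that exact value.}

\subsection{Bounds on the Solar-to-Atmospheric Ratio}
\label{sec:bounds}

The quartic couplings obey Eqs.~(29), (33), (36) and (39) of Ref.~\cite{GL}, which become
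\begin{eqnarray}
-d\lambda/d\tau&=&12\lambda^2+4\lambda_3^2+4\lambda_3\lambda_4+2\lambda_4^2+2\lambda_5^2-C\lambda+G_1,\nonumber\\
-d\lambda_3/d\tau&=&12\lambda\lambda_3+4\lambda\lambda_4+4\lambda_3^2+2\lambda_4^2+2\lambda_5^2-C\lambda_3+G_1-G_2,\nonumber\\
-d\lambda_4/d\tau&=&(4\lambda+8\lambda_3+4\lambda_4-C)\lambda_4+8\lambda_5^2+G_2,\nonumber\\
-d\lambda_5/d\tau&=&(4\lambda+8\lambda_3+12\lambda_4-C)\lambda_5 .
\label{eq:rge}
\end{eqnarray}
Here $C=9g^2+3g'^2$ and
\begin{equation}
G_1=\tfrac34(3g^4+2g^2g'^2+g'^4)+2a^2+2(a+b)^2,\qquad G_2=3g^2g'^2+2b^2 .
\end{equation}
The Higgs doublet $H$ enters only through $G_1$ and $G_2$, which are never negative. Note also that $\lambda_5$ cannot change sign.

The terms in $C$ are removed by defining
\begin{equation}
A=\exp\int_0^\tau C\,d\tau',\qquad s=\int_0^\tau A\,d\tau',\qquad \hat x=x/A
\end{equation}
for each quartic $x$. Then $d\xi/ds=2\hat\lambda_5$. With three doublets, $dg^{-2}/d\tau=-17/3$ and $dg'^{-2}/d\tau=43/3$, so
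\begin{equation}
A=\left[\frac{g^2(\mu)}{g^2(M)}\right]^{27/17}\left[\frac{g'^2(M)}{g'^2(\mu)}\right]^{9/43}\ge1 .
\end{equation}
The total length of the flow, $S=s(T)$, is thus a known increasing function of $M$. For $g^2=0.408$ and $g'^2=0.131$ at 1~TeV, one finds $S=0.124$, $0.167$, $0.215$ and $0.240$ for $M=10^{10}$, $10^{12}$, $10^{14}$ and $10^{15}$~GeV.

We can now state the main result. Let $X_{1,2}$ be the values of $x_{1,2}$ at $\mu=M$. \emph{If the stability conditions (\ref{eq:stab}) hold between $m$ and $M$, then, whatever the other couplings,}
\begin{equation}
\label{eq:main}
\frac{1+12X_1S}{1+12X_2S}\ \le\ \left(\frac{m_3+m_2}{m_3-m_2}\right)^{3}\ \le\ 1+12X_1S .
\end{equation}

To prove this, add the four equations (\ref{eq:rge}) and complete squares. Also rewrite the last of them in terms of the $x_i$. The results are
\begin{eqnarray}
\frac{d\hat x_1}{ds}&=&-12\hat x_1^2-2(\hat x_1-2\hat x_0)^2-(\hat x_1-2\hat x_2)^2-(\hat x_1-2\hat x_3)^2-\frac{G_1}{A^2},\label{eq:x1}\\
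\frac{d\ln\hat\lambda_5}{ds}&=&-24\hat x_1+12\hat\lambda_5+8\hat x_0+4\hat x_3 .\label{eq:l5}
\end{eqnarray}
Stability gives $\hat x_1\ge\hat\lambda_5>0$, and Eq.~(\ref{eq:x1}) gives $d\hat x_1^{-1}/ds\ge12$. Hence
\begin{equation}
\label{eq:triv}
\hat\lambda_5\le\hat x_1\le\frac{X_1}{z},\qquad z(s)=1+12X_1s .
\end{equation}
Integrating, $6\xi\le\ln z(S)$. Since $R^3=e^{6\xi}$, this is the upper bound.

For the lower bound, consider $h(s)=\hat\lambda_5\,z^2e^{-6\xi}$. By Eqs.~(\ref{eq:stab}), (\ref{eq:l5}) and (\ref{eq:triv}),
\begin{equation}
\frac{d\ln h}{ds}=24\left(\frac{X_1}{z}-\hat x_1\right)+8\hat x_0+4\hat x_3\ \ge\ 0 .
\end{equation}
Moreover $-de^{-6\xi}/ds=12h/z^2$, and $\int_0^Sds/z^2=S/z(S)$. Therefore
\begin{equation}
\label{eq:h}
\frac{12S\,h(0)}{z(S)}\ \le\ 1-R^{-3}\ \le\ \frac{12S\,h(S)}{z(S)} .
\end{equation}
As $h(0)=X_1-X_2$, the first inequality is the lower bound in Eq.~(\ref{eq:main}). This completes the proof.

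Perturbative unitarity requires $3\lambda+2\lambda_3+\lambda_4\le8\pi$ and $\lambda_3+2\lambda_4+3\lambda_5\le8\pi$~\cite{unit}. The sum of these conditions at $\mu=M$ is $X_1\le8\pi/3$. For any $M\le10^{15}$~GeV we then have $R^3\le1+32\pi S<27$, or
\begin{equation}
\label{eq:ceiling}
\frac{m_2}{m_3}<\frac12 .
\end{equation}
An inverted spectrum with one massless state needs the other two masses to be in the ratio $0.985$, and is excluded.

The lower bound shows when the hierarchy must be mild. Suppose $X_1\ge1$, $\lambda_5(M)\ge X_1/2$ and $M\ge10^{10}$~GeV. Then $R^3>1.42$, so $m_2/m_3>0.05$. At strong coupling the lower bound on $R^3$ approaches $X_1/X_2$, which contains no loop factor.

Finally, the second inequality in Eq.~(\ref{eq:h}) and Eq.~(\ref{eq:triv}) turn the oscillation data into a range for the TeV-scale coupling,
\begin{equation}
\label{eq:low}
\frac{R^3-1}{1+12X_1S}\ \le\ \frac{12S}{A(T)}\,\lambda_5(m)\ <\ 1 .
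\end{equation}
For $M=10^{12}$~GeV, where $A(T)=1.62$, this means $0.08<\lambda_5(m)<0.81$.

\subsection{A One-Coupling Benchmark}

We now show that a stable $V_4$ does reproduce Eq.~(\ref{eq:data}). Take
\begin{equation}
\label{eq:bc}
\lambda=\lambda_3=\lambda_4=\lambda_5=X/2\qquad\text{at }\mu=M .
\end{equation}
This says that the doublets $(\phi\pm\eta)/\sqrt2$ have self-coupling $X$ and no quartic coupling to each other. We assume
\begin{equation}
\label{eq:hyp}
X\ge1,\qquad M\le10^{14}~{\rm GeV},\qquad \int_0^T(G_1+G_2)\,d\tau\le0.12 .
\end{equation}
The gauge part of $G_1+G_2$ is at most $0.63$, and $T<0.161$. The last condition therefore allows portal couplings $a,b$ of order $0.1$. Those induced by gauge loops are of order $g^4T\simeq0.03$.

From Eqs.~(\ref{eq:rge}),
\begin{equation}
-\frac{d(x_2-x_3)}{d\tau}=(12\lambda+4\lambda_4-8\lambda_5-C)(x_2-x_3),
\end{equation}
so $x_2=x_3$ at all scales. The remaining departures from Eq.~(\ref{eq:bc}) are measured by $p=\hat x_1-2\hat x_2$ and $q=2(\hat x_0-\hat x_2)$. Both vanish at $s=0$, and
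\begin{eqnarray}
d\hat x_1/ds&=&-12\hat x_1^2-2(p-q)^2-2p^2+G_1'\,,\qquad G_1'\equiv-G_1/A^2,\nonumber\\
dp/ds&=&-12\hat x_1p+4\hat x_1q+4p^2+2q^2+G_1/A^2,\nonumber\\
dq/ds&=&-4(\hat x_1-2p+q)\,q+G_2/A^2,\nonumber\\
d\ln\hat\lambda_5/ds&=&-24\hat\lambda_5+12p+4q .
\label{eq:pq}
\end{eqnarray}

Consider the initial interval on which $\hat x_1>0$. The third equation gives $q\ge0$, and the second then gives $p\ge0$. Set $n=p+q$ and $d=X/z-\hat x_1$, with $d\ge0$ as in Eq.~(\ref{eq:triv}). By Eqs.~(\ref{eq:pq}), the derivatives of both $n$ and $d$ are at most
\begin{equation}
4n^2+(G_1+G_2)/A^2 .
\end{equation}
As long as $n\le0.137$, the integral of this expression over $s$ is at most $4(0.137)^2(0.215)+0.12<0.137$. Hence neither $n$ nor $d$ ever reaches $0.137$. It follows that
\begin{equation}
\hat x_1\ \ge\ 2\hat x_2=\frac Xz-d-p\ >\ \frac1{1+12(0.215)}-0.274\ >\ 0 .
\end{equation}
The interval therefore extends to $s=S$. Since $x_0\ge x_2=x_3>0$, the potential $V_4$ is stable at all scales between $m$ and $M$.

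The last of Eqs.~(\ref{eq:pq}) integrates to $\hat\lambda_5=\frac12XWe^{-12\xi}$, where $W=\exp\int_0^s(12p+4q)\,ds'$. Thus $de^{12\xi}/ds=12XW$. We have $1\le W\le e^{12(0.137)s}$, so the average $c$ of $W$ over $[0,S]$ lies between $1$ and $1.2$. We obtain
\begin{equation}
\label{eq:bench}
\frac{\Delta m^2_{\rm SOL}}{\Delta m^2_{\rm ATM}}=\tanh^2\left[\frac1{12}\ln\left(1+12\,c\,XS\right)\right],\qquad 1\le c\le1.2 .
\end{equation}

The loop factor now appears only inside a logarithm, and the seesaw scale inside a double logarithm. The size of $m_2/m_3$ is set by the number $1/12$, which is the ratio of an anomalous dimension to a beta function coefficient. This loss of sensitivity to the initial coupling is of the kind that Hill found for heavy quark masses~\cite{Hill}.

\begin{table}[h]
\setlength\tabcolsep{0.25cm}
\begin{tabular}{|c|cccc|}
\hline
$M$ [GeV] & $X=1$ & $X=2$ & $X=4$ & $X=8$\\
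\hline
$10^{10}$ & 0.076 & 0.114 & 0.160 & 0.210\\
$10^{12}$ & 0.091 & 0.133 & 0.181 & 0.232\\
$10^{14}$ & 0.106 & 0.150 & 0.199 & 0.251\\
\hline
\end{tabular}
\caption{\label{tab:ratio}The ratio $m_2/m_3$ from Eq.~(\ref{eq:bench}) with $c=1$. The actual value of $c$ raises each entry by less than $0.016$. The measured ratio is $0.172$.}
\end{table}

Table~\ref{tab:ratio} shows how little the ratio varies. The data require $12cXS=R^6-1=7.0$. By continuity, for $M=10^{12}$~GeV this is reached at some $X$ between $2.9$ and $3.5$, well inside the unitarity limit. The atmospheric scale is fitted separately, with $yu\simeq10$~GeV.

\section{Lepton Flavour Violation}

Since the charged fermions couple to one doublet, there are no flavour-changing neutral scalar couplings at tree level. The decay $\mu\to e\gamma$ proceeds through $N$--$\phi^\pm$ and $f$--$\eta^\pm$ loops. For $M\gg m$ and $u\ll v$, the standard dipole amplitude~\cite{TV} is independent of the scalar mass, so the two loops have equal weight. Unitarity of the mixing matrix $U$ then gives
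\begin{equation}
BR(\mu\to e\gamma)\simeq\frac{\alpha\,y^4\,|U_{e1}U_{\mu1}|^2}{192\pi\,G_F^2M^4}.
\end{equation}
This is below $10^{-35}$ for $y\le1$ and $M\ge10^{10}$~GeV, and places no constraint on the model.

\section{Discussion and outlook}

The spectrum is normal with $m_1=0$, so $\sum m_i\simeq59$~meV. Using $\sin^2\theta_{12}=0.304$~\cite{JUNO} and $\sin^2\theta_{13}=0.022$, the two terms in the neutrinoless double beta decay amplitude are $2.55$ and $1.10$~meV in size. Hence
\begin{equation}
1.4~{\rm meV}\lesssim m_{\beta\beta}\lesssim3.7~{\rm meV}.
\end{equation}
This is the familiar range for such a spectrum. The model of Ref.~\cite{RSV} implies only its lower end, because it also admits the inverted spectrum. Here a signal above this range would exclude the model.

The lighter neutral component of $\eta$ is the dark matter candidate. If $\phi$ is somewhat heavier than $\eta$ and $u\ll v$, the dark sector is that of the inert doublet model. For small portal couplings, that model gives the observed relic density at a mass of about $0.5$--$0.6$~TeV~\cite{relic}; we have not repeated this calculation. Higgs-mediated scattering on nuclei depends on $a+b$, which does not appear in Eq.~(\ref{eq:main}).

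Scattering through the $Z$ depends on the splitting $\delta=m_R-m_I$, which the oscillation data now bound from below. From Eqs.~(\ref{eq:eta}) and (\ref{eq:tanh}),
\begin{equation}
\delta\simeq\frac{\lambda_5(m)\,M\,m_3}{y^2\,Z\cosh\xi\;m_\eta}.
\end{equation}
Stability gives $Z\le A^{1/3}$. For $M=10^{12}$~GeV, $y\le1$ and $m_\eta\le1$~TeV, Eq.~(\ref{eq:low}) then implies $\delta\gtrsim3$~MeV. This is well above the sub-MeV splittings probed by nuclear recoils and solar capture~\cite{inel}.

The construction has costs and limits. It uses one more doublet than Ref.~\cite{RSV} and does not predict the mixing angles. As in other high-scale seesaws, the light scalar masses must be tuned. The bounds need $\phi$ to be light. If it is instead integrated out near $M$, one recovers the field content of Ref.~\cite{RSV}, and Eq.~(\ref{eq:oneloop}) survives but Eq.~(\ref{eq:main}) does not.

The size of the ratio is explained, but its precise value still fixes one coupling. The condition (\ref{eq:bc}) is a benchmark and is not enforced by a symmetry, although Sec.~\ref{sec:bounds} does not rely on it. For that benchmark we proved the stability of $V_4$ only, and did not address the usual metastability along $H$.

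Next-to-leading logarithms remain to be computed. The constant term in Eq.~(\ref{eq:oneloop}) suggests a shift in $m_2/m_3$ of order $\lambda_5(M)/16\pi^2\simeq0.01$ at the fitted point. Larger corrections are expected near the unitarity limit.

\section{Summary}

An exchange symmetry between the seesaw and dark messengers, together with softly broken lepton number, removes the arbitrary masses and Yukawa couplings from the scoto-seesaw hierarchy. At leading logarithmic order the ratio $m_2/m_3$ is given by Eq.~(\ref{eq:tanh}) and obeys the two-sided bound (\ref{eq:main}). For every stable and perturbative potential, and any seesaw scale up to $10^{15}$~GeV, the spectrum is normal with $m_2/m_3<1/2$. A single quartic coupling of order one gives a ratio of the observed size, with only logarithmic sensitivity to its value, and the WIMP dark matter candidate is retained.

\end{document}
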